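# A short proof that triangulated convex polytopes are prestress stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Connelly and Gortler proved that every triangulation of the surface of a convex 3-polytope, possibly with suitably placed holes, is prestress stable. We give a short proof that uses only Euler's formula, elementary convexity and linear algebra. The stress is given by a formula. Alexandrov's rigidity theorem is proved along the way, from the fact that a flex cannot have two sources and a sink. We also give a short, independent proof of Connelly and Gortler's theorem that universal second-order rigidity implies super stability.

## 1. The theorem

A *framework* is a finite graph whose vertices are placed at points of $\mathbb R^d$. We denote a vertex and its position by the same letter. A *field* $u$ assigns a vector in $\mathbb R^d$ to each vertex. Put
$$
\delta_u(x,y)=(u(x)-u(y))\cdot(x-y)=-\,u(x)\cdot(y-x)-u(y)\cdot(x-y). \tag{1}
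$$
The field is a *flex* if $\delta_u$ vanishes on every edge. It is *trivial* if $u(x)=Ax+b$ with $A$ skew-symmetric.

An (equilibrium) *stress* assigns real numbers $\omega_{xy}$ to the edges so that $\sum_y\omega_{xy}(x-y)=0$ at every vertex $x$. The framework is *prestress stable* if it has a stress whose *energy*
$$
E_\omega(u)=\sum_{\text{edges }xy}\omega_{xy}\,|u(x)-u(y)|^2
$$
is positive on every nontrivial flex.

Let $P\subset\mathbb R^3$ be a three-dimensional convex polytope and $P^{(1)}$ the union of its edges. A face of $P$ always means a two-dimensional face. Following [CG], a polyhedral set $H\subset\partial P$ is a *holeyhedron* if the following hold for every face $F$.

* **(a)** $\partial F\subset H$.
* **(b)** Every flex, in the plane of $F$, of any triangulation of $H\cap F$ is trivial on the vertices in $\partial F$.
* **(c)** Every point $x\in(H\cap F)\setminus\partial F$ has a *spider*. This is a framework whose edges are segments of nonzero length in $H\cap F$, at least one of them ending at $x$, together with a stress that is positive on every edge not contained in $\partial F$.

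Condition (c) is the spider-set condition of [CG, Definition 5.1], with two conventions made explicit: $x$ is not isolated, and chords of $F$ count as interior edges. This is how the condition is used in [CG, proof of Theorem 5.2, and §7]. The whole surface $\partial P$ is a holeyhedron, as we check in Section 5.

**Theorem A** ([CG, Theorem 6.3]). *The one-skeleton of any triangulation of a holeyhedron is prestress stable in $\mathbb R^3$.*

### Previous work

Dehn [D] proved that simplicial convex polytopes have only trivial flexes. Alexandrov [A] extended this to triangulations of arbitrary convex polytopes with no vertices inside faces, and Whiteley [W] simplified his proof. Connelly [C] proved second-order rigidity for all triangulations.

The only proof of Theorem A that I know of is that of [CG]. It has three parts.

1. Spiders show that each face, pinned to first order, is universally second-order rigid.
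2. Cone duality, together with a closedness theorem for projections of the cone of Euclidean distance matrices [DPW], converts this into the existence of a stress.
3. A variant of a theorem of [C], which rests on Alexandrov's theorem, is quoted to control flexes on $P^{(1)}$.

Theorem A contains Dehn's theorem. The simplest proof of that special case that I know of is Pak's [P], based on ideas of Trushkina [T] and Schramm [S]. It orients edges along the flex and counts changes of orientation at corners. Because it pins three vertices, it must handle zero velocities and unoriented edges. This requires five kinds of corners, two case analyses, and Euler's formula for a subsurface with boundary.

### What is new

The theorems are known. The contribution is the proof, which has two new steps.

* **Three poles replace three pins (Section 3).** We keep the orientation used in [P], but use the trivial motions to create two sources and a sink. This is an open condition, so the degenerate cases disappear. What remains is one count on $P$ itself, and it works for non-triangular faces. This proves what part 3 quotes.
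* **The stress is transferred directly (Section 4).** In [CG], second-order flexes are interpolated onto spiders to reach a contradiction. We observe that the energy of a spider, evaluated on interpolated fields, is already the energy of a stress on the triangulation. Second-order rigidity, higher dimensions, duality and the closedness theorem all drop out, and the stress becomes explicit.

Section 6 treats the other main result of [CG], which is no longer needed for Theorem A.

## 2. Two standard facts

**Fact 1.** *Let $S\subset\mathbb R^3$ be three noncollinear points, or a set that affinely spans $\mathbb R^3$. If $\delta_u$ vanishes on all pairs from $S$, then $u$ is trivial on $S$.*

Take noncollinear $a,b,c\in S$. Subtracting a translation, an infinitesimal rotation about $a$, and one about the line $ab$ makes $u(a)$, $u(b)$ and $u(c)$ vanish in turn. If $x\in S$ is off the plane $abc$, then $u(x)$ is orthogonal to $x-a$, $x-b$ and $x-c$, so it is zero. Using this fourth point as well, the same argument applies to every other point of $S$.

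**Fact 2.** *For a stress $s$ and real functions $f,g$ on the vertices, the symmetric form*
$$
B_s(f,g)=\sum_{\text{edges }xy}s_{xy}\,(f(x)-f(y))(g(x)-g(y))
$$
*vanishes whenever $g$ is affine. Hence adding an affine field to $u$ does not change $E_s(u)$.*

Indeed, $B_s(f,g)=\sum_x f(x)\sum_y s_{xy}(g(x)-g(y))$, and each inner sum vanishes by equilibrium.

## 3. Alexandrov's theorem

Call a field $u$ on the vertices of $P$ *admissible* if $\delta_u(v,w)=0$ whenever $v$ and $w$ lie on a common face. A vertex $v$ is a *source* if $u(v)\cdot(w-v)>0$ for all other vertices $w$ of $P$, and a *sink* if all these numbers are negative. A *pole* is a source or a sink.

**Lemma 1.** *An admissible field has at most two poles.*

*Proof.* Add a small generic constant vector to $u$. The field stays admissible, the poles remain poles, and now $u(v)\cdot(w-v)\ne0$ on every edge $vw$. Orient the edge from $v$ to $w$ if this number is positive. The two ends agree on the orientation because $\delta_u(v,w)=0$.

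A *corner* is a pair $(v,F)$, where $v$ is a vertex of the face $F$. Call it *mixed* if one of its two edges enters $v$ and the other leaves $v$. Otherwise call it *pure*.

*Each vertex $v$ has at most two mixed corners, and a pole has none.* Cut off $v$ by a plane. The section is a convex polygon whose sides correspond to the corners at $v$. The mixed corners are the sides on which the affine function $x\mapsto u(v)\cdot(x-v)$ changes sign. There are at most two such sides, and none if $v$ is a pole.

*Each face $F$ has at most two pure corners.* If both edges of $(v,F)$ leave $v$, then by convexity $u(v)\cdot(w-v)>0$ for all other vertices $w$ of $F$. If this happened at two vertices $v,w$ of $F$, then (1) would give $\delta_u(v,w)<0$. So it happens at most once. Likewise, at most one corner of $F$ has both edges entering.

Let $P$ have $n$ vertices, $e$ edges and $f$ faces, and let $k$ be the number of poles. There are $2e$ corners, so
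$$
2e\le 2(n-k)+2f .
$$
Thus $k\le n-e+f=2$. ∎

This count is an instance of the combinatorial Poincaré index formula [G].

**Proposition 2** (Alexandrov). *Every admissible field $u$ is trivial.*

*Proof.* We show that the relation $\delta_u(v,w)=0$ is transitive. It holds on edges, and the graph of $P$ is connected. So it will hold for all pairs, and Fact 1 finishes the proof.

Suppose that $\delta_u(a,c)=\delta_u(b,c)=0$ but $\delta_u(a,b)\neq0$. Then $a,b,c$ are distinct vertices of $P$, so they are not collinear. Using normals to strictly supporting planes, choose vectors $z(a),z(b),z(c)$ that make $a$ and $b$ sources and $c$ a sink.

The two terms of $\delta_z(a,c)$ on the right of (1) have opposite signs. We can therefore multiply $z(a)$ by a positive number to make $\delta_z(a,c)=0$. Rescale $z(b)$ likewise to make $\delta_z(b,c)=0$.

Put $\lambda=\delta_z(a,b)/\delta_u(a,b)$. Then $\delta_{z-\lambda u}$ vanishes on all three pairs from $\{a,b,c\}$. By Fact 1, there is a trivial field $t$ with $z=\lambda u+t$ at these three vertices. The admissible field $\lambda u+t$ has three poles, contradicting Lemma 1. ∎

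## 4. The stress, and the proof of Theorem A

Let $K$ be a triangulation of $H$. Extend every function or field on the vertices of $K$ affinely over each simplex. Let $h_i$ be the function equal to $1$ at vertex $i$ and $0$ at the other vertices, so that $g=\sum_i g(i)h_i$.

**Lemma 3.** *Let $s$ be a stress on a framework each of whose edges lies in a simplex of $K$. Then*
$$
\omega_{ij}=-B_s(h_i,h_j)\qquad(i\ne j) \tag{2}
$$
*is a stress on the one-skeleton of $K$, and $E_\omega(u)=E_s(u)$ for every field $u$ on $K$.*

*Proof.* If $ij$ is not an edge of $K$, then on each simplex one of $h_i,h_j$ vanishes, so $\omega_{ij}=0$. For any function $g$ on the vertices of $K$,
$$
B_s(h_i,g)=B_s\bigl(h_i,\;g-g(i)\bigr)=\sum_{j\ne i}\omega_{ij}\,(g(i)-g(j)). \tag{3}
$$
When $g$ is a coordinate function of $\mathbb R^3$, the left side vanishes by Fact 2. So $\omega$ is a stress. For general $g$, multiply (3) by $g(i)$ and sum over $i$ to get
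$$
B_s(g,g)=\sum_{\text{edges }ij}\omega_{ij}(g(i)-g(j))^2 .
$$
Apply this to each coordinate of $u$. ∎

Formula (2) is the usual finite-element recipe for a stiffness matrix, applied here to the energy of a spider.

**Proof of Theorem A.** A supporting plane of $P$ meets each simplex of $K$ in a subsimplex, possibly empty. Hence $K$ restricts to a triangulation of each $H\cap F$. By (a), it also triangulates each edge of $P$ and has all vertices of $P$ among its vertices.

*The stress.* For each vertex $x\notin P^{(1)}$ of $K$, choose a spider by (c). Cut its edges into pieces that each lie in a simplex of $K$. If a piece is a fraction $\theta$ of its edge, give it $1/\theta$ times the stress of that edge. This preserves equilibrium and signs, so the result is again a spider. Call its stress $s^x$. Apply Lemma 3 to each spider and add the results. We obtain a stress $\omega$ on $K$ with
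$$
E_\omega(u)=\sum_x E_{s^x}(u). \tag{4}
$$
Let $u$ be a flex of $K$ with $E_\omega(u)\le0$. We must show that $u$ is trivial.

*We may assume that $u=0$ on $P^{(1)}$.* For a face $F$, let $u_F$ be the component of $u$ parallel to $F$. On pairs of points of $H\cap F$ we have $\delta_{u_F}=\delta_u$. So $u_F$ is a planar flex, and by (b) it is trivial on $\partial F$. In particular, the restriction of $u$ to the vertices of $P$ is admissible.

By Proposition 2, we may subtract a trivial field so that $u$ vanishes at the vertices of $P$. By Fact 2, the energy is unchanged. Now $u_F$ agrees on $\partial F$ with an affine map that vanishes at the vertices of $F$, so $u_F=0$ on $\partial F$. Every point of $P^{(1)}$ lies on two nonparallel faces, so $u=0$ on $P^{(1)}$.

*Then $u=0$ everywhere.* Spider edges contained in $P^{(1)}$ contribute zero to (4), and all other spider edges have positive stress. Since $E_\omega(u)\le0$, the field $u$ takes equal values at the two ends of every spider edge.

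Suppose that $u(x)\ne0$ at a vertex $x$ of $K$. Then $x\notin P^{(1)}$. Let $C$ be the connected component of $x$ in its spider. The field $u$ is nonzero at every vertex of $C$, so none of these vertices lies in $P^{(1)}$, and all edges of $C$ have positive stress. Take a vertex of $C$ that is an extreme point of its convex hull. It has at least one edge, and all its edges point into one open half-space. This contradicts equilibrium. ∎

## 5. The case without holes

**Corollary.** *Every triangulation of $\partial P$ is prestress stable.*

*Proof.* We check that $H=\partial P$ is a holeyhedron. Condition (a) is clear.

For (b), a planar flex is trivial on each triangle. A trivial planar field is determined by its values at two points, and the triangles of $F$ are connected through common edges. So the flex is trivial on all of $F$.

For (c), we use the wheel with hub $x$ and rim $\partial F$. Take $x$ as the origin of the plane of $F$, and list the vertices of $F$ counterclockwise as $q_1,\dots,q_m$, with indices modulo $m$. Put
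$$
D_k=\det(q_k,q_{k+1})>0,\qquad r_k=\frac{q_k-q_{k+1}}{D_k}+\frac{q_k-q_{k-1}}{D_{k-1}} .
$$
Since $\det(q_k,r_k)=-1+1=0$, we have $r_k=s_kq_k$ for some number $s_k$. A linear functional maximized on $F$ only at $q_k$ is positive on both $q_k$ and $r_k$, so $s_k>0$.

Give the spoke $xq_k$ the weight $s_k$, and the side $q_kq_{k+1}$ the weight $-1/D_k$. Equilibrium at $q_k$ is the equation $s_kq_k=r_k$. Equilibrium at $x$ holds because $\sum_k r_k=0$. ∎

This wheel stress is the known Wachspress stress; see, for example, [PPW].

## 6. Universal second-order rigidity

Let the vertices of a framework affinely span $\mathbb R^d$. A *second-order flex* in $\mathbb R^D\supset\mathbb R^d$ is a pair of fields $(u,w)$ such that, on every edge $xy$,
$$
\delta_u(x,y)=0,\qquad \delta_w(x,y)+|u(x)-u(y)|^2=0 .
$$
The framework is *universally second-order rigid* if, for every $D$, these equations force $u$ to be trivial.

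**Theorem B** ([CG, Corollary 4.8]). *A universally second-order rigid framework is super stable. That is:*

1. *it has a stress $\omega$ with $E_\omega(f)\ge0$ for all real functions $f$ on the vertices, with equality exactly when $f$ is affine;*
2. *no nonzero symmetric $d\times d$ matrix $Q$ satisfies $e\cdot Qe=0$ for all edge vectors $e=x-y$.*

*Moreover, it is prestress stable in every $\mathbb R^D\supset\mathbb R^d$.*

We separate a compact set, rather than a cone, from a subspace. This avoids both pinning and the closedness theorem.

*Proof.* (1) Work in the space of real vectors indexed by the edges. Let $L$ be the subspace of all vectors $(\delta_w(x,y))_{xy}$, where $w$ is a field in $\mathbb R^d$. Then $L^\perp$ is the space of stresses. Put $m(f)=((f(x)-f(y))^2)_{xy}$. Let $C$ be the convex hull of the vectors $m(f)$, where $f$ ranges over the functions of unit norm orthogonal to all affine functions. The set $C$ is compact. If it is empty, every $f$ is affine and we take $\omega=0$.

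Suppose that $C$ meets $L$, say $\sum_{k=1}^r\lambda_k m(f_k)=-\delta_w$ with all $\lambda_k>0$. Define the field
$$
u=(0,\sqrt{\lambda_1}f_1,\dots,\sqrt{\lambda_r}f_r)
$$
with values in $\mathbb R^d\times\mathbb R^r$. Then $(u,w)$ is a second-order flex. But $u$ is not affine, hence not trivial, a contradiction.

So the orthogonal projection of $C$ to $L^\perp$ misses the origin. Its point $\omega$ nearest the origin is a stress with $\omega\cdot c\ge|\omega|^2>0$ for all $c\in C$. Since $E_\omega(f)=\omega\cdot m(f)$, Fact 2 gives (1).

(2) Let $Q$ be symmetric with $e\cdot Qe=0$ on all edges. Scale it to have operator norm at most $1$, and put $S=(I-Q^2)^{1/2}$. Since $|Qe|^2+|Se|^2=|e|^2$, the fields
$$
u(x)=(Qx,Sx),\qquad w(x)=(-x,0)
$$
form a second-order flex in $\mathbb R^{2d}$. So $u$ is trivial. The vertices affinely span $\mathbb R^d$, so $Q$ is skew-symmetric, and hence zero.

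Finally, let $u$ be a flex in $\mathbb R^D$ with $E_\omega(u)\le0$. By (1), $u(x)=(Mx,Nx)+b$, where $M$ is a $d\times d$ matrix. The flex equations say that $e\cdot Me=0$ on all edges, so $M+M^T=0$ by (2). Thus $u$ is the trivial field given by $b$ and the skew-symmetric matrix
$$
\begin{pmatrix}M&-N^T\\ N&0\end{pmatrix}. \qquad ∎
$$
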